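# Fluctuations of the number of large triangles in the Brownian triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi proved first-order $L^2$ asymptotics for the number of triangles of the Brownian triangulation whose shortest side, or whose area, exceeds $\varepsilon$. We prove a central limit theorem and a sharp law of the iterated logarithm for both counts, with explicit constants. The area count has a deterministic correction of order $\varepsilon^{-1/3}$. Once this is removed, it agrees almost surely with a Poisson sheet up to an error $O(\varepsilon^{-1/6-\eta})$. We also strengthen Shi's theorem for general fragmentations, including its critical case, and count the faces of large area in stable laminations.

## 1. Introduction

### Known results

Let $e$ be the normalized Brownian excursion coding Aldous's Brownian triangulation [1]. Let $N'(\varepsilon)$ count the triangles whose three sides are longer than $\varepsilon$, and $N''(\varepsilon)$ those of area larger than $\varepsilon$. Write $J_i(t)$ for the components of $\{e>t\}$, and put
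$$Z=4\int_0^\infty\sum_i\sin(\pi|J_i(t)|)\,dt .$$
Shi [18, Theorem 1.1] proved that
$$\varepsilon N'(\varepsilon)\to2,\qquad \varepsilon^{1/2}N''(\varepsilon)\to Z\qquad\text{in }L^2 .$$

More generally, take a self-similar fragmentation without erosion, with dislocation measure $\nu$. Mark a dislocation by $(x,\mathbf s)$ if a mass $x$ splits into $xs_1\ge xs_2\ge\cdots$. For a bounded $\varphi\ge0$ and $b>0$, let $N(\varepsilon)$ count the dislocations with $x^b\varphi(\mathbf s)>\varepsilon$, and let $g(u)=\nu(\varphi>u)$. Theorem 2.6 of [18] gives the first-order $L^2$ behaviour of $N$ in two cases: $g(u)=o(u^{-a})$ with $ab<1$, and $g(u)\sim cu^{-a}$ with $ab>1$. That paper leaves open the case $ab=1$, and the area count for Kortchemski's stable laminations [13].

The closest other results are the following.

* Harris, Knobloch and Kyprianou [7] and Knobloch [12] prove strong laws of subcritical type under a Malthusian hypothesis and growth conditions.
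* Haas and Miermont [6] study an occupancy problem in which a dislocation has weight $x^k(1-\sum s_i^k)$. When $\nu(1-s_1>u)\sim cu^{-\gamma}$ they find a phase transition at $k\gamma=1$, with almost sure convergence above it.
* Janson and Neininger [10] and Iksanov, Kolesko and Meiners [8] prove fluctuation theorems for finite dislocation measures and for general branching processes.
* Leuridan [15] and Pitman and Tang [17] describe the times that minimize an unconditioned Brownian path over a window of fixed length. These form a renewal process.

To our knowledge, no fluctuation theorem or sharp almost sure rate was known for $N'$ or $N''$.

### New results

Throughout, $\varepsilon\downarrow0$, and $\mathcal N$ is a standard normal variable independent of everything else. The symbol $\Rightarrow$ denotes stable convergence, that is, convergence in law jointly with every random variable on the original space.

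**Theorem 1 (sides).** Let $\varsigma^2=8/\pi-2$. Then $\mathbb EN'(\varepsilon)=2/\varepsilon+O(1)$, and
$$\sqrt\varepsilon\,\big(N'(\varepsilon)-2/\varepsilon\big)\Rightarrow\varsigma\,\mathcal N$$
with convergence of all moments. Almost surely, for both signs,
$$\limsup_{\varepsilon\downarrow0}\ \pm\frac{N'(\varepsilon)-2/\varepsilon}{\sqrt{2\varepsilon^{-1}\log\log(1/\varepsilon)}}=\varsigma .$$

**Theorem 2 (areas).** Let $\kappa=3\cdot2^{2/3}\sqrt\pi\,\Gamma(5/6)/\Gamma(1/3)\approx3.557$. On an extension of the probability space there is a unit-rate Poisson process on $\mathbb R_+^2$, with $\Pi(z,v)$ points in $[0,z]\times[0,v)$, such that almost surely, for every $\eta>0$,
$$N''(\varepsilon)=\Pi(Z,\varepsilon^{-1/2})-\kappa\,\varepsilon^{-1/3}+O(\varepsilon^{-1/6-\eta}).\tag{1}$$
(We do not assert that $\Pi$ is independent of $Z$.) Moreover,
$$\varepsilon^{1/4}\big(N''(\varepsilon)-Z\varepsilon^{-1/2}+\kappa\varepsilon^{-1/3}\big)\Rightarrow\sqrt Z\,\mathcal N,$$
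and almost surely, for both signs,
$$\limsup_{\varepsilon\downarrow0}\ \pm\frac{N''(\varepsilon)-Z\varepsilon^{-1/2}+\kappa\varepsilon^{-1/3}}{\sqrt{2\varepsilon^{-1/2}\log\log(1/\varepsilon)}}=\sqrt Z .$$

Counts of dislocations are unchanged by the time change that makes a fragmentation homogeneous [3]. We therefore work with the homogeneous version $X=(X_i(t))$. Let $e^{-\xi_t}$ be the mass of the fragment containing an independent uniform point. Then $\xi$ is a possibly killed subordinator, and $\nu$ is called non-lattice if $\xi$ is. Put
$$m=\mathbb E\xi_1\in(0,\infty],\qquad \Sigma_\rho=\int_0^\infty\sum_iX_i(t)^\rho\,dt,\qquad \ell(\varepsilon)=\int\varphi^{1/b}\mathbf 1_{\varphi>\varepsilon}\,d\nu .$$

**Theorem 3 (general fragmentations).** Assume that $g$ is finite on $(0,\infty)$ and not identically zero. All asymptotic hypotheses are at $0$, and $c>0$.

(a) If $\nu$ is non-lattice and $\ell$ is slowly varying, then $\varepsilon^{1/b}N(\varepsilon)/\ell(\varepsilon)\to1/m$ in every $L^p$, $p<\infty$. The convergence is almost sure if $m<\infty$.

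(b) If $g$ is regularly varying with index $-a$ and $ab>1$, then $N(\varepsilon)/g(\varepsilon)\to\Sigma_{ab}$ almost surely and in every $L^p$.

(c) Suppose $\nu$ is non-lattice, $\mathbb E\xi_1^2<\infty$, and $g(u)=cu^{-1/b}(1+O(u^\delta))$ for some $\delta>0$. Then, with both limits in $L^2$,
$$\varepsilon^{1/b}\big(N(\varepsilon)-\mathbb EN(\varepsilon)\big)\to\frac cm\lim_{t\to\infty}\Big(mt+\sum_iX_i(t)\log X_i(t)\Big).$$

(d) Suppose $\nu$ is non-lattice, $m<\infty$, and $g(u)=cu^{-a}+O(u^{-a'})$ with $0<a'<1/b<a$. Then
$$N(\varepsilon)=c\Sigma_{ab}\,\varepsilon^{-a}+\Big(\frac1m\int_0^\infty\big(g(u^b)-cu^{-ab}\big)du+o(1)\Big)\varepsilon^{-1/b}+\varepsilon^{-a/2}\zeta_\varepsilon,$$
where the $o(1)$ is almost sure and $\zeta_\varepsilon\Rightarrow\sqrt{c\Sigma_{ab}}\,\mathcal N$.

Part (a) applies whenever $\int\varphi^{1/b}d\nu<\infty$, which includes Shi's subcritical case. It also applies in the critical case $g(u)\sim cu^{-1/b}$, where $\ell(\varepsilon)\sim(c/b)\log(1/\varepsilon)$.

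**Theorem 4 (stable laminations).** Let $1<\beta<2$ and $\gamma=1-1/\beta$. Let $N_\beta(\varepsilon)$ count the faces of area larger than $\varepsilon$ in the $\beta$-stable lamination. Let $J_i^\beta(t)$ and $\nu_\beta$ be the fragments and the dislocation measure of the associated height fragmentation, normalized as in [18, §4]. Almost surely and in every $L^p$,
$$\begin{aligned}
\beta<\tfrac32:&\quad \varepsilon^{1/3}N_\beta(\varepsilon)\to\frac{(2/3)^{1/3}\pi}{\beta\,\Gamma(\gamma)}\int\Big(1-\sum_is_i^3\Big)^{1/3}\nu_\beta(d\mathbf s),\\
\beta=\tfrac32:&\quad \frac{\varepsilon^{1/3}N_\beta(\varepsilon)}{\log(1/\varepsilon)}\to\frac1{2^{2/3}\sqrt3},\\
\beta>\tfrac32:&\quad \varepsilon^{\gamma}N_\beta(\varepsilon)\to\frac{\beta(2\pi)^\gamma}{\Gamma(1/\beta)}\int_0^\infty\sum_i\sin^{2\gamma}(\pi|J^\beta_i(t)|)\,dt .
\end{aligned}$$

The main contributions are the second-order results: Theorems 1, 2 and 3(c),(d). For the weights considered in [6] we claim no priority for first-order statements, the critical one included. The threshold in Theorem 4 is the threshold of [6] for $k=3$.

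## 2. Tools

The letter $C$ denotes a deterministic constant that may change from line to line. Sums run over nonzero fragments, and $\mathbb E_x$ refers to initial mass $x>0$. Define
$$I_t(f)=\int_0^t\sum_if(X_i(r))\,dr,\quad I=I_\infty,\quad S(h)=\sum_{\text{dislocations}}h(x,\mathbf s),\quad \nu h(x)=\int h(x,\mathbf s)\,\nu(d\mathbf s).$$

We use three standard facts, all recalled in [18, §2].

* The subordinator $\xi$ has Laplace exponent $\Phi(p)=\int(1-\sum s_i^{p+1})\,d\nu$. If $U$ is its potential measure, then
$$\mathbb E\sum_if(X_i(t))=\mathbb E\big[e^{\xi_t}f(e^{-\xi_t});\,\xi_t<\infty\big],\qquad \mathbb EI(f)=\int e^zf(e^{-z})\,U(dz).\tag2$$
* For the version $X^{(\alpha)}$ of index $\alpha$,
$$I(f)=\int_0^\infty\sum_iX_i^{(\alpha)}(t)^\alpha f(X_i^{(\alpha)}(t))\,dt.\tag3$$
* Dislocations occur at distinct times. Their point process has compensator $dt\sum_i\delta_{X_i(t-)}(dx)\,\nu(d\mathbf s)$.

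If $\mathbb EI(\nu h^2)<\infty$, the compensated sum $M_t(h)$ is a purely discontinuous martingale with predictable bracket $I_t(\nu h^2)$ [9, Chapter II]. Its limit $M(h)$ equals $S(h)-I(\nu h)$ when $\mathbb EI(\nu|h|)<\infty$. The Bernstein–Freedman inequality [5] and the Burkholder–Rosenthal inequality [14] give
$$\mathbb P\big(|M(h)|\ge\lambda,\ I(\nu h^2)\le v\big)\le2\exp\Big(-\frac{\lambda^2}{2(v+\lambda\|h\|_\infty)}\Big),\tag4$$
$$\|M(h)\|_p\le C_p\big(\|I(\nu h^2)\|_{p/2}^{1/2}+\|h\|_\infty\big),\qquad p\ge2.\tag5$$

The first two lemmas are versions of the stable martingale central limit theorem [9] and of the Poisson time-change theorem of Meyer, Papangelou and Kallenberg [11, Chapter 25]. We include their short proofs.

**Lemma 1.** Suppose $\mathbb EI(\nu h_n^2)<\infty$, $\|h_n\|_\infty\to0$, and $I(\nu h_n^2)\to V<\infty$ in probability. Then $M(h_n)\Rightarrow\sqrt V\,\mathcal N$.

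*Proof.* Fix $c>0$, and let $\tau_n$ be the time at which $I_t(\nu h_n^2)$ reaches $c$. The process
$$\mathcal E^n_t=\exp\big(iM_t(h_n)-I_t(\nu(e^{ih_n}-1-ih_n))\big)$$
is bounded by $e^{c/2}$ up to time $\tau_n$. By Itô's formula, $\mathcal E^n_{\tau_n}-1$ is the compensated integral of $\mathbf 1_{t\le\tau_n}\mathcal E^n_{t-}(e^{ih_n}-1)$.

These integrands are bounded in the $L^2$ space of predictable integrands, and they tend to zero uniformly. Integrable functions are dense in that space, so they tend to zero weakly. The compensated integral is an isometry, hence $\mathcal E^n_{\tau_n}\to1$ weakly in $L^2(\mathbb P)$.

On $\{V<c\}$, the difference $e^{iM(h_n)}-e^{-V/2}\mathcal E^n_{\tau_n}$ tends to zero boundedly in probability. So for every bounded $Y$,
$$\mathbb E[Ye^{iM(h_n)};V<c]\to\mathbb E[Ye^{-V/2};V<c].$$
Let $c\to\infty$, and apply the result to all real multiples of $h_n$. ∎

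**Lemma 2.** Let a predictable map $\Psi$ send each $(t,x,\mathbf s)$ to a cemetery point or into a measurable random subset $\mathcal D$ of a $\sigma$-finite space $(E,\mu)$. Suppose the image of the compensator on $E$ is almost surely $\mu|_{\mathcal D}$. Then, on an extension, the images of the dislocations are the points in $\mathcal D$ of a Poisson process of intensity $\mu$.

*Proof.* Add the points lying outside $\mathcal D$ of an independent Poisson process of intensity $\mu$. Take $f\ge0$ with $\mu(f>0)<\infty$, vanishing at the cemetery. The stochastic exponential of the compensated sum of $e^{-f\circ\Psi}-1$ is bounded by $e^{\mu(f>0)}$, so
$$\mathbb E\exp\Big(-\sum f\circ\Psi+\int_{\mathcal D}(1-e^{-f})\,d\mu\Big)=1 .$$
The added points have conditional Laplace functional $\exp(-\int_{\mathcal D^c}(1-e^{-f})\,d\mu)$. The union therefore has Laplace functional $\exp(-\int_E(1-e^{-f})\,d\mu)$. ∎

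All compensators will be controlled through the occupation function
$$T(r)=I(\mathbf 1_{(r,\infty)}),\qquad R(r)=rT(r),\qquad R^*=\sup_{r>0}R(r).$$
Note that $T(r)=0$ for $r\ge1$.

**Lemma 3.** (a) For every $p<\infty$, $\sup_r\|R(r)\|_p<\infty$. Consequently $\Sigma_\rho\in L^p$ for $\rho>1$.

(b) If $\nu$ is non-lattice, then $R(r)\to1/m$ in every $L^p$ as $r\downarrow0$. If also $m<\infty$, the convergence is almost sure and $R^*<\infty$ almost surely.

(c) Let $\nu$ be non-lattice with $m<\infty$. Let $w(y)=\min(y^{\rho_0},y^{\rho_1})$, where $0<\rho_0<1<\rho_1$. Then $I(w(n\,\cdot))\le CR^*n$ for all $n>0$. If $q$ is almost everywhere continuous and $|q|\le Cw$, then, as the real parameter $n\to\infty$,
$$n^{-1}I(q(n\,\cdot))\to\frac1m\int_0^\infty q(y)\,\frac{dy}{y^2}\qquad\text{a.s. and in every }L^p .$$

*Proof.* (a) By (2),
$$\bar R(e^{-y}):=\mathbb ER(e^{-y})=\int_{[0,y)}e^{z-y}\,U(dz).$$
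This is bounded, because $U$ is uniformly bounded on unit intervals. Given the past at time $t$, the expected remaining contribution to $T(r)$ is
$$r^{-1}\sum_iX_i(t)\bar R(r/X_i(t))\le C/r.$$
Write $T(r)^k$ as $k!$ times an integral over ordered times and condition successively (Kac's argument). This gives $\mathbb ET(r)^k\le k!\,(C/r)^k$. For the last claim, apply Minkowski's inequality to $\Sigma_\rho=\rho\int_0^1r^{\rho-2}R(r)\,dr$.

(b) The key renewal theorem gives $\bar R(r)\to1/m$. (If $\xi$ is killed, $U$ is finite and the limit is $0$.) Together with (a), this settles the case $m=\infty$.

Now let $m<\infty$, so that mass is conserved. Fix $\delta>0$ and put $y_j=\delta j$, $r_j=e^{-y_j}$, $t_j=y_j^{1/3}$. By the branching property,
$$R(r_j)=r_jI_{t_j}(\mathbf 1_{(r_j,\infty)})+\sum_iX_i(t_j)\,R^{(i)}(r_j/X_i(t_j)),$$
where the $R^{(i)}$ are independent copies of $R$, independent of the past.

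By (2), the expectations of the first terms sum to
$$\int_0^\infty\mathbb E\sum_{j:\,y_j>\max(t^3,\xi_t)}e^{\xi_t-y_j}\,dt\le C_\delta\int_0^\infty\big(e^{-t^3/2}+\mathbb P(\xi_t>t^3/2)\big)\,dt.$$
This is finite by Markov's inequality, so the first term tends to zero almost surely.

The second term has expected conditional variance at most $C\,\mathbb E\sum_iX_i(t_j)^2=Ce^{-\Phi(1)t_j}$, which is summable. Its conditional mean is the average of $\bar R(e^{\xi_{t_j}-y_j})$ over the uniform tagged point. The strong law for $\xi$ gives $\xi_{t_j}-y_j\to-\infty$. By Fubini's theorem and bounded convergence, this average tends to $1/m$ almost surely.

Hence $R(r_j)\to1/m$ almost surely. For $r\in[r_{j+1},r_j]$ we have $e^{-\delta}R(r_j)\le R(r)\le e^\delta R(r_{j+1})$. Let $\delta\downarrow0$. The $L^p$ statement then follows from (a).

(c) The measures $\mu_n(f)=n^{-1}I(f(n\,\cdot))$ satisfy $\mu_n(y,\infty)=R(y/n)/y$. So almost surely they converge vaguely on $(0,\infty)$ to $dy/(my^2)$. Also
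$$\mu_n(w)=\int_0^\infty w'(y)R(y/n)\,\frac{dy}y$$
is at most $CR^*$ and is bounded in every $L^p$. Apply these bounds with exponents closer to $1$, so that $q=o(w)$ at both $0$ and $\infty$. This makes the contributions near $0$ and $\infty$ uniformly small. ∎

For any function $\psi(x,\mathbf s)\ge0$, write
$$N(\varepsilon)=S(\mathbf 1_{\psi>\varepsilon}),\qquad f_\varepsilon=\nu\mathbf 1_{\psi>\varepsilon},\qquad A(\varepsilon)=I(f_\varepsilon).$$
The comparison of $N$ with its compensator $A$ is the starting point of [18].

**Lemma 4.** Let $w$ be regularly varying at $0$ with negative index, and suppose $\limsup\|A(\varepsilon)/w(\varepsilon)\|_p<\infty$ for all $p$. If $A/w\to V$ in probability, then $N/w\to V$ in every $L^p$. If $A/w\to V$ almost surely, so does $N/w$.

Both conclusions hold with $V=I(f)$ if $f_\varepsilon/w(\varepsilon)\to f$ pointwise and $f_\varepsilon(x)/w(\varepsilon)\le Cx^\rho$ for some $\rho>1$.

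*Proof.* By (5), $\|N-A\|_p=O(\sqrt w)$. This gives the $L^p$ statement. It also shows that $(N-A)/w\to0$ almost surely along every geometric sequence. Since $N$ is monotone and $w$ is regularly varying, letting the ratio of the sequence tend to $1$ gives the almost sure statement. The last claim follows from dominated convergence and Lemma 3(a). ∎

## 3. Sides: proof of Theorem 1

Triangles correspond to the dislocations of a binary conservative fragmentation of index $-1/2$ [18, Proposition 1.2 and §3]. Mark a dislocation by $(x,s)$, where $s\le1/2$ is the smaller fraction. The corresponding triangle cuts the circle into the fractions $xs$, $x(1-s)$ and $1-x$. From [18, §3],
$$\nu(ds)=\sqrt{2/\pi}\,\frac{ds}{(s(1-s))^{3/2}},\qquad m=\sqrt{8\pi},\qquad U(dz)=\frac{dz}{m\sqrt{1-e^{-z}}},$$
$$G(s):=\nu\big((s,\tfrac12]\big)=c_0\sqrt{\frac1{4s(1-s)}-1},\qquad c_0=\sqrt{32/\pi}.$$
Thus (2) becomes
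$$\mathbb E_xI(f)=\frac{x^{3/2}}m\int_0^x\frac{f(y)\,dy}{y^2\sqrt{x-y}}.\tag6$$
For a symmetric function $h\ge0$ of the masses $x_1,x_2$ of the two children, a change of variables gives
$$\mathbb E_xS(h)=\frac{x^{3/2}}{4\pi}\iint_{x_1+x_2<x}\frac{h(x_1,x_2)\,dx_1dx_2}{(x_1x_2)^{3/2}\sqrt{x-x_1-x_2}}.\tag7$$

For real $n>0$, let $K(n)$ count the dislocations in which both children exceed $1/n$. Take $n=\pi/\arcsin(\varepsilon/2)=2\pi/\varepsilon+O(\varepsilon)$. Then $N'(\varepsilon)$ counts those that also satisfy $1-x>1/n$. For $n>2$, the fragments of mass at least $1-1/n$ lie on one line of descent, which ends at its first dislocation counted by $K(n)$. Therefore
$$0\le K(n)-N'(\varepsilon)\le1.\tag8$$

### Step 1. Mean and variance

Let $k(x)=\mathbb EK(x)$. By scaling, $K(x)$ has the law of $K(1)$ for initial mass $x$. Clearly $k=0$ on $[0,2]$. For $x>2$, put $Q=(y-1)(x-y)$. Formula (6) gives
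$$k(x)=\frac{x^{3/2}}\pi\int_2^x\frac{y-2}{y^2\sqrt Q}\,dy=\frac1\pi\Big(\sqrt{x(x-2)}-\arccos\frac1{x-1}\Big).$$
To evaluate the integral, use
$$\frac{y-2}{y^2\sqrt Q}=-\frac2x\,\partial_y\frac{\sqrt Q}y-\frac1{xy\sqrt Q}$$
and substitute $1/y$ in the last term. It follows that $k'(x)=\pi^{-1}\sqrt{1-(x-1)^{-2}}$ for $x>2$. Hence
$$|k'(x)-1/\pi|\le C(1+x)^{-2}\quad(x>0),\qquad k(x)=x/\pi+O(1).\tag9$$

Let $L$ count the dislocations with $x_1,x_2\le1<x_1+x_2$. For initial mass $x>1$, the fragments of mass above $1$ form a finite binary tree with $K(1)$ branch points. Each terminal branch ends in a dislocation counted by $L$. Otherwise a set of tagged points of positive measure would reach mass $1$ continuously, whereas the driftless subordinator $\xi$ almost surely jumps over a given level [2, Chapter III]. So $L=K(1)+1$.

Let $Y,Y'$ be independent with density $(2-y)y^{-2}(y-1)^{-1/2}$ on $(1,2)$. Its mean is $\pi-2$; the same density appears in [17]. Integrating (7) along $x_1+x_2=y$ gives, for all $x>0$,
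$$\mathbb E_xL=\pi^{-1}x^{3/2}\,\mathbb E\big[(x-Y)^{-1/2};\,Y<x\big].$$
Any two dislocations counted by $L$ descend from different children of a unique dislocation. So $\mathbb E_xL(L-1)$ is given by (7) with $h=2\,\mathbb E_{x_1}L\,\mathbb E_{x_2}L$. The threefold convolution of $x^{-1/2}$ is $2\pi x^{1/2}$. Hence, for $x>4$,
$$\mathbb E_xL(L-1)=\pi^{-2}x^{3/2}\,\mathbb E(x-Y-Y')^{1/2}.$$
Expanding both expressions in $1/x$,
$$\operatorname{Var}K(x)=\Big(\frac1\pi-\frac{2\,\mathbb EY}{\pi^2}\Big)x+O(1)=\sigma^2x+O(1),\qquad\sigma^2=\frac{4-\pi}{\pi^2}.\tag{10}$$
As a check, the renewal gaps in [17] have mean $\pi$ and variance $4\pi-\pi^2$, which yields the same variance per unit length.

### Step 2. Central limit theorem

As in [8], we rewrite the centred count as a sum of centred contributions. Put
$$\Delta(y,s)=k(ys)+k(y-ys)-k(y),\qquad D(y,s)=\mathbf 1_{ys>1}+\Delta(y,s),\qquad D_n(x,s)=D(nx,s).$$
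The linear part of $k$ cancels in $\Delta$, so (9) gives $|\Delta|\le C\min(1,ys)$ and $|y\,\partial_y\Delta|\le C$. Also $D=0$ for $y\le2$. In the variable $z=ys$,
$$\nu(ds)\le C\sqrt y\,z^{-3/2}dz.\tag{11}$$
Hence $\nu D^2(y)\le C\sqrt y\,\mathbf 1_{y>1}$, and $\nu D^2$ is continuous by dominated convergence. We claim that
$$W(n):=K(n)-k(n)=M(D_n).\tag{12}$$

Indeed, the conditional expectation of $K(n)$ at time $t$ is the count so far plus $\sum_ik(nX_i(t))$. This sum is the average over the tagged point of $e^{\xi_t}k(ne^{-\xi_t})$, which is a function of bounded variation evaluated along a monotone path. So this martingale has finite variation, and is therefore purely discontinuous. Its jumps are those of $M_t(D_n)$, which proves (12).

Let $\Lambda(dy,ds)=m^{-1}y^{-2}dy\,\nu(ds)$, and write $\|\cdot\|_\Lambda$ for the norm of $L^2(\Lambda)$. By Lemma 3(c),
$$I(\nu D_n^2)/n\to\|D\|_\Lambda^2\qquad\text{a.s. and in every }L^p.$$
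Taking expectations and using (10) shows that $\|D\|_\Lambda=\sigma$. Lemma 1 gives $W(n)/\sqrt n\Rightarrow\sigma\mathcal N$, and (5) bounds all its moments. Since $2\pi\sigma^2=\varsigma^2$, the first assertions of Theorem 1 follow from (8) and (9).

It remains to prove that $\limsup_{n\to\infty}\pm W(n)/\sqrt{2n\log\log n}=\sigma$ almost surely.

### Step 3. Upper bound

Let $F(y,s)$ be bounded, put $F_n(x,s)=F(nx,s)$, and suppose that $I(\nu F_n^2)/n\to\|F\|_\Lambda^2$ almost surely and in $L^1$. Along any geometric sequence $n_j$, inequality (4) and the Borel–Cantelli lemma give
$$\limsup_j\frac{|M(F_{n_j})|}{\sqrt{2n_j\log j}}\le\|F\|_\Lambda\quad\text{a.s.}\tag{13}$$

We apply this to $F=D$ and fill the gaps by chaining. Let $n\le n'<n''\le2n$, and put $\tau=(n''-n')/n$ and $z=nxs$. The bounds on $\Delta$ give
$$|D_{n''}-D_{n'}|\le\mathbf 1_{nx>1}\big(\mathbf 1_{n/n''<z\le n/n'}+C\min(\tau,z)\big).$$
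By (11), $\nu(D_{n''}-D_{n'})^2\le C\tau\sqrt{nx}\,\mathbf 1_{nx>1}$. Lemma 3(c) then yields
$$I\big(\nu(D_{n''}-D_{n'})^2\big)\le C_1R^*(n''-n').\tag{14}$$

Fix $\delta\in(0,1)$ and $c>0$, and let $n_j=(1+\delta)^j$. Bisect $[n_j,n_{j+1}]$ repeatedly, stopping as soon as the mesh is at most $n_j^{1/4}$. At level $l$, apply (4) to each of the $2^l$ increments of $W$, with
$$v=C_1c\,\delta n_j2^{-l},\qquad\lambda=4\sqrt{v(l+\log j)}.$$
For large $j$ we have $\lambda=o(v)$, uniformly in $l$. By (14), the probability that $R^*\le c$ and some increment at level $l$ exceeds $\lambda$ in absolute value is at most $2^{l+1}e^{-4(l+\log j)}$. This is summable over $l$ and $j$.

Within a finest interval, use that $K$ is increasing and $0\le k'\le1$. Almost surely on $\{R^*\le c\}$, for all large $j$,
$$\sup_{n_j\le n\le n_{j+1}}|W(n)-W(n_j)|\le C\sqrt{c\,\delta\,n_j\log j}+n_j^{1/4}.$$
Combine this with (13), let $\delta\downarrow0$, and then let $c\to\infty$. Since $\log\log n_j\sim\log j$, the upper bound follows.

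### Step 4. Lower bound

Fix $\eta\in(0,\sigma)$. Choose an integer $B\ge3$ and a finite sum $D^\circ=\sum_ld_l\mathbf 1_{E_l}$ with $\|D-D^\circ\|_\Lambda<\eta$, where the $E_l$ are disjoint nondegenerate rectangles in $(1,B]\times(1/B,1/2]$. Put $n_j=B^j$. The sets
$$E_{j,l}=\{(x,s):(n_jx,s)\in E_l\}$$
are disjoint over all pairs $(j,l)$.

Send a dislocation at time $t$ with mark in $E_{j,l}$ to $(j,l,I_t(\nu\mathbf 1_{E_{j,l}}))$. Lemma 2 provides independent compensated unit-rate Poisson processes $\tilde P_{j,l}$ such that
$$M(D^\circ_{n_j})=\sum_ld_l\tilde P_{j,l}(V_{j,l}),\qquad V_{j,l}=I(\nu\mathbf 1_{E_{j,l}}).$$
By Lemma 3(c), $V_{j,l}/n_j\to\Lambda(E_l)$ almost surely.

Fix $\delta>0$. By the exponential maximal inequality and the Borel–Cantelli lemma, the oscillation of $\tilde P_{j,l}$ within distance $\delta n_j$ of $n_j\Lambda(E_l)$ is eventually at most $C\sqrt{\delta n_j\log j}$. As $\delta$ is arbitrary,
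$$M(D^\circ_{n_j})=Y_j+o\big(\sqrt{n_j\log j}\big)\ \text{ a.s.},\qquad Y_j=\sum_ld_l\tilde P_{j,l}(n_j\Lambda(E_l)).$$

The $Y_j$ are independent. Each is a sum of $n_j$ independent copies of a fixed centred variable with variance $\|D^\circ\|_\Lambda^2$ and finite third moment. The Berry–Esseen errors $O(B^{-j/2})$ are summable, so the second Borel–Cantelli lemma gives
$$\limsup_j\ \pm Y_j/\sqrt{2n_j\log j}\ge\|D^\circ\|_\Lambda\ge\sigma-\eta .$$
By Lemma 3(c), inequality (13) applies to $F=D-D^\circ$. Hence $\limsup_j\pm W(n_j)/\sqrt{2n_j\log j}\ge\sigma-2\eta$. Let $\eta\downarrow0$. ∎

## 4. Areas: proof of Theorem 2

In this section the constants in $O(\cdot)$ may be random.

### Step 1. A rate for the occupation function

We show that, almost surely,
$$T(r)=\frac1{mr}+O\big(r^{-1/2}\log(1/r)\big)\qquad(r\downarrow0).\tag{15}$$
Let $u(y)=\mathbb E_yT(1)$. By (6), $u=0$ on $[0,1]$ and $u'(y)=m^{-1}(1-1/y)^{-1/2}$ for $y>1$. So $u(y)-y/m$ changes by at most $C\min(\sqrt z,\log(2+z))$ over any interval of length $z$.

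Put $F(y,s)=u(ys)+u(y-ys)-u(y)$. Then $|F|\le C\log(2+y)$, and (11) gives $\nu F^2(y)\le C\sqrt y\,\mathbf 1_{y>1}$. The argument for (12) shows that
$$T(1/n)-u(n)=M(F_n).$$
Its bracket is at most $CR^*n$, by Lemma 3(c). By (4), for each $c$ the probabilities $\mathbb P(|M(F_n)|>\sqrt n\log n,\ R^*\le c)$ are summable over integers $n$. Since $u(n)=n/m+O(\log n)$ and $T$ is monotone, (15) follows.

### Step 2. The compensator

At positive times all masses lie in $(0,1)$. With $\alpha_1=\pi xs$ and $\alpha_2=\pi x(1-s)$, the area of the triangle is
$$\psi(x,s)=2\sin(\pi x)\sin\alpha_1\sin\alpha_2=\frac{2\sin^2(\pi x)}{\cot\alpha_1+\cot\alpha_2}.$$
Put $H=\pi x\sin^2(\pi x)/(2\varepsilon)$. Then $\psi>\varepsilon$ if and only if $\frac{\pi x}4(\cot\alpha_1+\cot\alpha_2)<H$. We also have
$$\frac{\pi x}4\Big(\frac1{\alpha_1}+\frac1{\alpha_2}\Big)=1+\frac{G(s)^2}{c_0^2},\qquad 0\le\frac1\alpha-\cot\alpha\le\frac{C\alpha}{\pi-\alpha}\quad(0<\alpha<\pi).$$
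So $\psi>\varepsilon$ is equivalent to $G(s)^2/c_0^2<H-1+\omega(x,s)$, for a function satisfying $0\le\omega\le Cx^2/(1-x)$. The map $G$ sends $\nu$ to Lebesgue measure on $\mathbb R_+$. Therefore
$$f_\varepsilon(x)=c_0\sqrt{(H-1)_+}+r_\varepsilon(x),\qquad0\le r_\varepsilon(x)\le Cx(1-x)^{-1/2}.$$
Both $f_\varepsilon$ and $r_\varepsilon$ vanish unless $\varepsilon<2\sin(\pi x)\le8x(1-x)$. Hence $r_\varepsilon(x)\le C\varepsilon^{-1/6}x^{7/6}(1-x)^{-1/3}$. By (6), $I(x^{7/6}(1-x)^{-1/3})$ has finite mean, so
$$I(r_\varepsilon)=O(\varepsilon^{-1/6})\quad\text{a.s.}\tag{16}$$

Define
$$f_*(x)=4\sqrt x\sin(\pi x),\qquad\phi(y)=y^{3/2}-\sqrt{(y^3-1)_+},$$
$$n=\pi(2\varepsilon)^{-1/3},\qquad\theta(x)=\big(x\sin^2(\pi x)/\pi^2\big)^{1/3}.$$
Then $I(f_*)=Z$ by (3). Moreover $H=(n\theta)^3$ and $c_0\sqrt H=\varepsilon^{-1/2}f_*$. Consequently
$$d_\varepsilon:=\varepsilon^{-1/2}f_*-f_\varepsilon=c_0\,\phi(n\theta)-r_\varepsilon.\tag{17}$$

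Let $T^\theta(r)=I(\mathbf 1_{\theta>r})$. We have $\theta(x)\le x$ for all $x$, and $x\le\theta(x)+C\theta(x)^3$ for $x\le1/2$. Thus
$$T(r+Cr^3)-T(1/2)\le T^\theta(r)\le T(r).$$
Fix $\rho\in(1/2,1)$. By (15), $T^\theta(r)=1/(mr)+O(r^{-\rho})$ uniformly over all $r>0$.

The derivative $\phi'$ is $O(y^{1/2})$ at $0$, is integrable near $1$, and is $O(y^{-5/2})$ at infinity. It follows that
$$I(\phi(n\theta))=\int_0^\infty\phi'(y)\,T^\theta(y/n)\,dy=\frac nm\int_0^\infty\frac{\phi(y)}{y^2}\,dy+O(n^\rho).$$
Substituting $t=y^{-3}$ on $(1,\infty)$ and integrating by parts,
$$\int_0^\infty\frac{\phi(y)}{y^2}dy=2+\frac13\int_0^1\frac{1-\sqrt{1-t}}{t^{7/6}}\,dt=\int_0^1\frac{dt}{t^{1/6}\sqrt{1-t}}=\frac{3\sqrt\pi\,\Gamma(5/6)}{\Gamma(1/3)}.$$
Finally, $c_0n/m=2^{2/3}\varepsilon^{-1/3}$ and $\phi\ge0$. By (16) and (17), almost surely and for every $\eta>0$,
$$I(d_\varepsilon)=\kappa\varepsilon^{-1/3}+O(\varepsilon^{-1/6-\eta}),\qquad I(|d_\varepsilon|)\sim\kappa\varepsilon^{-1/3}.\tag{18}$$

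In particular $A(\varepsilon)=Z\varepsilon^{-1/2}-\kappa\varepsilon^{-1/3}+o(\varepsilon^{-1/4})$. Apply Lemma 1 to $\varepsilon^{1/4}\mathbf 1_{\psi>\varepsilon}$, whose bracket $\varepsilon^{1/2}A(\varepsilon)$ tends to $Z$. This proves the central limit theorem.

### Step 3. The Poisson sheet

Consider the predictable map
$$(t,x,s)\mapsto\big(I_t(f_*),\ G(s)/f_*(x)\big).$$
For fixed $x$, the second coordinate sends $\nu$ to $f_*(x)$ times Lebesgue measure. Since $dI_t(f_*)=\sum_if_*(X_i(t))\,dt$, the image of the compensator is Lebesgue measure on $[0,Z]\times\mathbb R_+$. Lemma 2 gives a Poisson process with
$$\Pi(Z,v)=S\big(\mathbf 1_{G(s)<vf_*(x)}\big)\qquad\text{for all }v.$$

The area $\psi(x,s)$ is strictly increasing in $s\in(0,1/2]$, so $\{\psi>\varepsilon\}=\{G(s)<f_\varepsilon(x)\}$. Thus $\Pi(Z,\varepsilon^{-1/2})-N''(\varepsilon)=S(h_\varepsilon)$, where
$$h_\varepsilon=\mathbf 1_{G<\varepsilon^{-1/2}f_*}-\mathbf 1_{G<f_\varepsilon},\qquad\nu h_\varepsilon=d_\varepsilon,\qquad\nu h_\varepsilon^2=|d_\varepsilon|.$$

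Take $\varepsilon=j^{-2}$ with $j$ an integer. Apply (4) with $v=2\kappa j^{2/3}$ and $\lambda=j^{1/3}\log j$. By (18) and the Borel–Cantelli lemma, $|M(h_\varepsilon)|\le j^{1/3}\log j$ for all large $j$. Since $S(h_\varepsilon)=I(d_\varepsilon)+M(h_\varepsilon)$, this proves (1) along the sequence.

Poisson tail bounds give $\Pi(z,j+1)-\Pi(z,j)=O(\log j)$ almost surely for every integer $z$, and hence for $z=Z$. Monotonicity now extends (1) to all $\varepsilon$.

### Step 4. The iterated logarithm

Put $\tilde\Pi(z,v)=\Pi(z,v)-zv$. By (1), it suffices to show that almost surely, for all $z>0$ simultaneously,
$$\limsup_{v\to\infty}\ \pm\tilde\Pi(z,v)/\sqrt{2v\log\log v}=\sqrt z.\tag{19}$$
For rational $z$ this is classical. For rationals $z_1<z_2$ and either sign, put
$$\Xi(v)=\sup_{z_1\le z\le z_2}\pm\big(\tilde\Pi(z,v)-\tilde\Pi(z_1,v)\big).$$
For $\vartheta>0$, the process $e^{\vartheta\Xi(v)}$ is a submartingale in $v$. By Doob's $L^2$ inequality in $z$, its mean is at most $4\exp\big((z_2-z_1)v(e^\vartheta-1-\vartheta)\big)$. Doob's inequality in $v$, optimized over $\vartheta$, gives
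$$\mathbb P\Big(\sup_{v'\le v}\Xi(v')>\lambda\Big)\le4\exp\Big(-\frac{\lambda^2}{2((z_2-z_1)v+\lambda)}\Big).$$
Apply the Borel–Cantelli lemma along geometric sequences with ratio tending to $1$. We obtain $\limsup\Xi(v)/\sqrt{2v\log\log v}\le\sqrt{z_2-z_1}$ almost surely. Shrinking $[z_1,z_2]$ to $z$ proves (19). ∎

## 5. Proof of Theorem 3

Replacing $\varphi$ and $\varepsilon$ by their $1/b$-th powers, we may assume $b=1$. Then $f_\varepsilon(x)=g(\varepsilon/x)$.

**(a)** By Fubini's theorem,
$$\frac{\varepsilon A(\varepsilon)}{\ell(\varepsilon)}=\int R(\varepsilon/\varphi)\,\frac{\varphi\mathbf 1_{\varphi>\varepsilon}\,d\nu}{\ell(\varepsilon)}.$$
This is an average with respect to a probability measure. For fixed $\eta\in(0,1)$, that measure gives the set $\{\varepsilon/\varphi<\eta\}$ the mass $\ell(\varepsilon/\eta)/\ell(\varepsilon)$, which tends to $1$. By Lemma 3(a),(b), the average tends to $1/m$ in every $L^p$, and almost surely if $m<\infty$. Apply Lemma 4.

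**(b)** We have $f_\varepsilon(x)/g(\varepsilon)\to x^a$. Fix $\rho\in(1,a)$. Potter's bounds [4, Theorem 1.5.6] give $g(\varepsilon/x)/g(\varepsilon)\le Cx^\rho$ as long as $\varepsilon/x$ is below a fixed threshold. The bound extends to all $x\le1$, because $g$ is nonincreasing and vanishes above $\|\varphi\|_\infty$. Apply Lemma 4.

**(c)** Let $\chi(y)=e^{-y}g(e^{-y})$, a bounded function on $\mathbb R$. By (2),
$$\mathcal A(y):=e^{-y}\,\mathbb EA(e^{-y})=\int\chi(y-z)\,U(dz).$$
The function $\chi-c\mathbf 1_{[0,\infty)}$ is directly Riemann integrable. So $\mathcal A(y)-cU([0,y])$ is bounded on $\mathbb R$ and converges as $y\to\infty$. With Blackwell's theorem, this gives, for $h\ge0$,
$$|\mathcal A(y-h)-\mathcal A(y)|\le C(1+h),\qquad\lim_{y\to\infty}\big(\mathcal A(y-h)-\mathcal A(y)\big)=-ch/m.$$

Let $Y_t(y)$ be the conditional expectation at time $t$ of $e^{-y}A(e^{-y})-\mathcal A(y)$. Mass is conserved, so
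$$Y_t(y)=\int_0^t\sum_iX_i(r)\,\chi(y+\log X_i(r))\,dr+\sum_iX_i(t)\big[\mathcal A(y+\log X_i(t))-\mathcal A(y)\big].$$
Its absolute value is at most $C(1+t+\sum_iX_i(t)|\log X_i(t)|)$. This bound is in $L^2$, by Jensen's inequality and $\mathbb E\xi_t^2<\infty$. By dominated convergence, as $y\to\infty$,
$$Y_t(y)\to\frac cm\Big(mt+\sum_iX_i(t)\log X_i(t)\Big)\quad\text{in }L^2.$$

The branching property gives
$$Y_{j+1}(y)-Y_j(y)=\sum_iX_i(j)\,Y_1^{(i)}(y+\log X_i(j)),$$
a sum of conditionally independent centred terms. Its second moment is at most $Ce^{-\Phi(1)j}$, uniformly in $y$. We may therefore interchange the $L^2$ limits $t\to\infty$ and $y\to\infty$. This proves (c) with $A$ in place of $N$. Finally, $\varepsilon^2\,\mathbb E(N-A)^2=\varepsilon^2\,\mathbb EA\to0$.

**(d)** We have $A(\varepsilon)-c\Sigma_a\varepsilon^{-a}=I(q(\cdot/\varepsilon))$, where $q(y)=g(1/y)-cy^a$. This function is almost everywhere continuous and satisfies $|q(y)|\le C\min(y^{a'},y^a)$. Lemma 3(c) gives the second term of the expansion. Lemma 1 applies to $\zeta_\varepsilon=\varepsilon^{a/2}(N-A)$, whose bracket tends to $c\Sigma_a$. ∎

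## 6. Proof of Theorem 4

Faces correspond to the dislocations of a conservative fragmentation of index $-\gamma$, with
$$\Phi(p)=\beta\,\Gamma(p+\gamma)/\Gamma(p).$$
The sides of the face with mark $(x,\mathbf s)$ cut off arcs occupying the fractions $1-x,xs_1,xs_2,\dots$ of the circle. See [16] and [18, §4].

Thus $m=\beta\Gamma(\gamma)$. Inverting the Laplace transform $\Phi(p)/p$ shows that the Lévy measure of $\xi$ has tail
$$\int\sum_is_i\mathbf 1_{s_i<e^{-z}}\,d\nu_\beta=c_\beta(e^z-1)^{-\gamma},\qquad c_\beta=\beta/\Gamma(1/\beta).$$
In particular $\nu_\beta$ is non-lattice. For $e^{-z}=1-u>1/2$, the left side equals $\nu_\beta(1-s_1>u)+\int(1-s_1)\mathbf 1_{1-s_1\le u}\,d\nu_\beta$. The last integral tends to zero with $u$, so
$$\nu_\beta(1-s_1>u)\sim c_\beta u^{-\gamma}.\tag{20}$$

A circular segment whose arc has fraction $z$ has area $F(z)=\pi z-\frac12\sin2\pi z$. Since $F(1-x)=\pi-F(x)$, the face has area
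$$\psi(x,\mathbf s)=F(x)-\sum_iF(xs_i).$$
With $S_j=s_1+\dots+s_j$, telescoping gives
$$\psi(x,\mathbf s)=\sum_{j\ge1}2\sin(\pi xS_j)\sin(\pi xs_{j+1})\sin(\pi xS_{j+1}).$$
If every sine is replaced by its argument, the sum telescopes to $x^3\varphi(\mathbf s)$, where $\varphi=\frac{2\pi^3}3(1-\sum s_i^3)$. Since $\sin\alpha/\alpha$ decreases on $(0,\pi)$,
$$\Big(\frac{\sin\pi x}{\pi x}\Big)^3x^3\varphi\le\psi\le x^3\varphi\le2\pi^3x^3(1-s_1).\tag{21}$$

**The case $\beta>3/2$.** With $u=1-s_1$, Taylor's formula gives $\psi=2\pi x\sin^2(\pi x)\,u+O(u^2)$. Sets of the form $\{u>\delta\}$ have finite measure, so (20) yields
$$\varepsilon^\gamma f_\varepsilon(x)\to c_\beta\big(2\pi x\sin^2(\pi x)\big)^\gamma.$$
By (20) and (21), $\varepsilon^\gamma f_\varepsilon(x)\le Cx^{3\gamma}$, and $3\gamma>1$. Lemma 4 and (3) give the result.

**The case $\beta\le3/2$.** Let $N_0(\varepsilon)$ count the dislocations with $x^3\varphi>\varepsilon$. Since $\varphi\sim2\pi^3(1-s_1)$ as $s_1\to1$, (20) gives $g(u)\sim c_\beta(2\pi^3/u)^\gamma$. So Theorem 3(a) applies with $b=3$. It gives the asserted limits for $N_0$; at $\beta=3/2$ the constant is
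$$\frac{2^{1/3}\pi c_\beta}{3m}=\frac{2^{1/3}\pi}{3\,\Gamma(1/3)\Gamma(2/3)}=\frac1{2^{2/3}\sqrt3}.$$

Fix $\eta\in(0,1)$, and let $N_0^\eta$ be the part of $N_0$ with $x>\eta$. Its compensator is at most $T(\eta)g(\varepsilon)$, and $g(\varepsilon)=o(\varepsilon^{-1/3}\ell(\varepsilon))$. By Lemma 4, $N_0^\eta(\varepsilon)=o(\varepsilon^{-1/3}\ell(\varepsilon))$ almost surely. With $\varepsilon'=\varepsilon(\pi\eta/\sin\pi\eta)^3$, inequality (21) gives
$$N_0(\varepsilon')-N_0^\eta(\varepsilon')\le N_\beta(\varepsilon)\le N_0(\varepsilon).$$
Letting $\eta\downarrow0$ proves almost sure convergence. The upper bound then gives convergence in every $L^p$. ∎
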